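\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Hub}{{\cal H}}
\newcommand{\Nd}{{\cal N}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\Ki}{{\rm Ki}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf HEAVY NEUTRINO FRICTION IN FLIPPED $SU(5)$:}\\
{\bf BARYOGENESIS WITHOUT FLATON DILUTION}\\
\vspace*{1cm}
{\bf ABSTRACT}
\end{center}
\noindent
In supersymmetric flipped $SU(5)$, the late decay of the flaton has been
found to dilute the baryon asymmetry by a factor of $10^3$ or more. We show
that the heavy neutrino which generates the asymmetry can also remove this
dilution. Its mass depends on the flaton, and its thermal population lags
behind the flaton oscillations and damps them. We bound the damping rate from
both sides without expanding in the back-reaction, and integrate it in closed
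form when the back-reaction is weak. In an explicit model with one additional
non-renormalizable operator, the flaton abundance falls by about nine orders
of magnitude and the dilution factor is unity to about a per cent. The model
has the up-quark Dirac spectrum and the measured neutrino masses. It gives
$n_B/s\simeq10^{-10}$ with a CP asymmetry below the Davidson--Ibarra bound.
The yield per unit CP asymmetry is several hundred times that of the strong
reheating scenario. We assume that the GUT symmetry stays broken during
reheating and, as in earlier work, treat the flaton as a single real field.

\vspace*{0.5cm}
\newpage

Neutrino masses and the excess of matter over antimatter may have a common
origin at the scale of grand unification. Heavy singlet neutrinos make the
observed neutrinos light, and their decays produce a lepton
asymmetry~\cite{FY} that sphalerons partly convert into baryons~\cite{KRS}.
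Flipped $SU(5)$~\cite{flip} is a natural home for this idea, since it requires
the singlets and ties their Yukawa couplings to those of the up-type quarks.
Ellis, Nanopoulos and Olive~\cite{ENO} estimated the resulting asymmetry as
$n_B/n_\gamma\simeq2\times10^{-6}\delta/\Delta$. Here $\delta$ is a phase
factor, and $\Delta\sim10^3$ is the entropy increase due to the decay of the
flaton, the light field that breaks the GUT symmetry.

This dilution has since become harder to afford. The spectrum used in
ref.~\cite{ENO} contained a 10~eV neutrino, whereas oscillation data point to
$m_3\simeq0.05$~eV~\cite{data}. For hierarchical heavy neutrinos the CP
asymmetry is bounded in proportion to $m_3$~\cite{DI}, unless there are large
cancellations in the see-saw formula~\cite{HLNPS}. Meanwhile, the most
complete modern treatment of flipped cosmology finds
$\Delta\simeq1.6\times10^4$ in its favoured scenario~\cite{EGNNO,lambda6}.

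We show here that the dilution can be eliminated by the lightest heavy neutrino
itself. An oscillating flaton modulates the mass of this neutrino. Inverse
decays then create it preferentially when it is light, and on average it is
heavier when it decays. The flaton supplies the difference in energy. The
friction is largest when the neutrino width is comparable to the flaton mass,
and we shall see that this happens for a see-saw contribution of a few times
$10^{-2}$~eV, which is the observed scale.

Thermal friction on scalar fields is an old subject~\cite{HS,MN}. It was
proposed as a solution of the moduli problem by Yokoyama~\cite{Yok}, but
B\"odeker and Laine found it too slow for gravitationally coupled
fields~\cite{Bod}. The closest work to ours is that of Banerjee, Nguyen and
Tanin~\cite{BNT}. They derived approximate damping rates for scalars that
modulate particle masses, allowing the relaxation rate to be comparable to the
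oscillation frequency, and applied them to couplings to light neutrinos, gluons
and WIMPs (see also~\cite{TV}). The lag mechanism and its weak-coupling rate
are therefore known. To our knowledge, the bounds (\ref{bounds}), the
integrated exponents (\ref{weak}) and (\ref{Nbound}), and the removal of the
flaton during leptogenesis are new.

We begin with the model. The matter fields $F_i$, $\bar f_i$, $\ell^c_i$
transform as ${\bf10}$, ${\bf\bar5}$, ${\bf1}$ of $SU(5)$, the Higgs fields
$H,\bar H,h,\bar h$ as ${\bf10},{\bf\overline{10}},{\bf5},{\bf\bar5}$, and the
$\phi_a$ are gauge singlets. The relevant superpotential terms are
\begin{align}
W={}&\lambda_1^{ij}F_iF_jh+\lambda_2^{ij}F_i\bar f_j\bar h
+\lambda_3^{ij}\bar f_i\ell^c_jh+\lambda_4HHh+\lambda_5\bar H\bar H\bar h
\nonumber\\
&+\lambda_6^{ia}F_i\bar H\phi_a+\tfrac12\mu^{ab}\phi_a\phi_b
+\frac{\lambda}{M_P^5}(H\bar H)^4
+\frac{1}{2\Lambda^5}(F_1\bar H)^2(H\bar H)^2 ,
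\label{W}
\end{align}
where $M_P=2.435\times10^{18}$~GeV. All but the last term appear in
ref.~\cite{EGNNO}. We let only two massive singlets couple through $\lambda_6$,
and we omit a direct $FF\bar H\bar H$ term. One conjugate neutrino, $\nu^c_1$,
is then massless at this order. It gets its mass from the last term, which is
the next operator allowed by the usual symmetry $H\to-H$.

Along the flat direction we write $\langle H\rangle=\langle\bar H\rangle=\Phi/2$,
so that the real flaton $\Phi$ is canonically normalized. In the vacuum
$\langle H\rangle=V$ and $\Phi=\Phi_0=2V$. We use the flaton potential of
ref.~\cite{EGNNO}, with soft mass $m$. The potential and the $\nu_1^c$ mass are
\begin{equation}
U=-\frac12m^2\Phi^2+\frac{m^2\Phi^{14}}{14\,\Phi_0^{12}}+{\rm const},\qquad
M(\Phi)=M_1\Big(\frac{\Phi}{\Phi_0}\Big)^6,\qquad M_1=\frac{V^6}{\Lambda^5}.
\label{U}
\end{equation}
The flaton mass is given by $m_\Phi^2=12m^2$. Its coupling to $\nu^c_1$ is set
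by the scale
\begin{equation}
f\equiv\Big(\frac{d\ln M}{d\Phi}\Big)^{-1}_{\Phi_0}=\frac V3 .
\end{equation}
For the operators quadratic in $\Phi$ used in ref.~\cite{ENO} one would have
$f=V$.

Let us recall why the flaton is a problem. Suppose it starts to oscillate with
amplitude $\chi_0\sim V$ when the Hubble rate $\Hub$ is about $m_\Phi$, before
reheating is complete. It then carries a fraction $\chi_0^2/6M_P^2$ of the
energy, so at the reheating temperature $T_R$ we have
$\rho_\Phi/s=T_R\chi_0^2/8M_P^2$. The flaton decays at a temperature $T_d$,
which we take to be at least 5~MeV for the sake of
nucleosynthesis~\cite{BBN}. If its comoving number has by then been reduced by a
factor $e^{-\Nd}$, the entropy increases by
\begin{equation}
\Delta\simeq1+\Delta_0\,e^{-\Nd},\qquad
\Delta_0=\frac{\chi_0^2}{6M_P^2}\frac{T_R}{T_d}.
\label{Delta}
\end{equation}
Earlier treatments of the coherent flaton in this model have $\Nd=0$.

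In that case raising $T_R$ does not help. The CP asymmetry of a hierarchical
spectrum obeys $|\epsilon|\le3M_1m_3/8\pi v^2$, with $v\simeq174$~GeV~\cite{DI}.
Energy conservation gives $M_1n_{\nu^c}/s\le3T_R/4$ for promptly decaying heavy
neutrinos made in inflaton decay. Including the sphaleron factor $8/23$,
\begin{equation}
\frac{n_B}{s}\lesssim\frac8{23}\,\frac{3m_3}{8\pi v^2}\,
\frac{9M_P^2}{2\chi_0^2}\,T_d
=3.3\times10^{-11}\,\frac{T_d}{1\GeV}
\Big(\frac{7.5\times10^{15}\GeV}{\chi_0}\Big)^2 .
\label{ceiling}
\end{equation}
A flaton width $10^{-3}m_\Phi^3/V^2$, as in ref.~\cite{ENO}, gives only
$T_d\simeq0.15$~GeV for $V=7.5\times10^{15}$~GeV and $m_\Phi$ as large as
100~TeV. The ceiling (\ref{ceiling}) is then well below the observed
$n_B/s=8.7\times10^{-11}$~\cite{data}.

The strong reheating scenario~\cite{EGNNO,lambda6} takes a different route. The
GUT symmetry is restored, and it is broken again by incoherent fluctuations when
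$SU(5)$ becomes strongly coupled. Thermal flatons still release entropy, and
$n_B/s$ is a few times $10^{-8}\sum_i\epsilon_i$ in magnitude, so the summed CP
asymmetry must exceed $10^{-3}$. Alternatively, $\chi_0$ could be made small by
a large Hubble-induced mass~\cite{Linde}. We use neither possibility. We keep
$\chi_0\sim V$ and calculate $\Nd$.

First we specify the neutrino masses. In flipped $SU(5)$ the Dirac matrix
$m_D=\lambda_2v$ has the up-quark masses as its singular values. Let the two
singlets form a Dirac pair of mass $\mu$, with one coupled to $F_2$ and the
other to $F_3$. Integrating them out gives a mass $M_*\sim\lambda_6^2V^2/\mu$
that joins $\nu^c_2$ to $\nu^c_3$. With rows labelled by the $\nu^c_i$, we take
\begin{equation}
m_D=\begin{pmatrix}d_u&0&d\\0&d_c&d'\\0&0&d_t\end{pmatrix},\qquad
M_R=\begin{pmatrix}M_1&0&0\\0&0&M_*\\0&M_*&0\end{pmatrix},
\label{texture}
\end{equation}
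where only $d'$ is complex. Up to a sign, the light mass matrix is
\begin{equation}
m_\nu=m_D^TM_R^{-1}m_D=
\begin{pmatrix}
d_u^2/M_1&0&d_ud/M_1\\
0&0&d_cd_t/M_*\\
d_ud/M_1&d_cd_t/M_*&d^2/M_1+2d'd_t/M_*
\end{pmatrix}.
\end{equation}
The first row and column will be of order $10^{-5}$~eV or less. Neglecting
them, the two non-zero masses are $m_2$ and $m_3$ if we choose
\begin{equation}
M_*=\frac{d_cd_t}{\sqrt{m_2m_3}},\qquad
d'=\frac{M_*}{2d_t}\Big[\pm i(m_3-m_2)-\frac{d^2}{M_1}\Big].
\label{choice}
\end{equation}
Indeed, the lower block then has $|\det m_\nu|=m_2m_3$ and
${\rm tr}\,m_\nu^\dagger m_\nu=m_2^2+m_3^2$. The charged-lepton coupling
$\lambda_3$ is an independent matrix, so it can be chosen to reproduce the
measured mixing with any Majorana phase. The parameters $M_1$ and
$\tilde m_1=(d^2+d_u^2)/M_1$ remain free.

The $\nu^c_1$ and its scalar partner make up four states of equal width
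$\Gamma_1=\tilde m_1M_1^2/4\pi v^2$. After reheating $\Hub=5.01\,T^2/M_P$, for
$g_*=228.75$, and we write $\Hub_1$ for its value at $T=M_1$. We define
\begin{equation}
\kappa=\frac{M_1^4}{f^2m_\Phi^2},\qquad a=\frac{\Gamma_1}{m_\Phi},\qquad
K=\frac{\Gamma_1}{\Hub_1}=\frac{a}{5.01\sqrt\kappa}\frac{M_P}{f}.
\label{params}
\end{equation}
Here $K$ is the usual decay parameter of leptogenesis, and $\kappa$ measures the
back-reaction of the heavy neutrinos on the flaton.

We describe the system by the flaton equation of motion and the
momentum-dependent Boltzmann equation for decays and inverse decays~\cite{BH},
with Maxwell--Boltzmann statistics:
\begin{align}
\ddot\Phi+3\Hub\dot\Phi+U'&=-4\int\!\frac{d^3k}{(2\pi)^3}\,E_k'\,n_k ,
\label{eom}\\
(\partial_t-\Hub k\,\partial_k)\,n_k&=-\Gamma_k\big(n_k-e^{-E_k/T}\big).
\label{boltz}
\end{align}
Primes on $U$, $E_k$ and $M$ denote $\partial/\partial\Phi$,
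$E_k=\sqrt{k^2+M^2}$, and $\Gamma_k=\Gamma_1(M/M_1)(M/E_k)$. The heavy neutrinos
make up less than 2\% of the plasma, and we neglect their effect on $T$ and
$\Hub$. We shall use the variables
\begin{equation}
x=M/M_1,\qquad y=M/T,\qquad \gamma=E_k/M .
\end{equation}

During the period of interest both $m_\Phi$ and $\Gamma_1$ are much larger than
$\Hub$, so we work to leading order in the adiabatic expansion. The background
then has $n_k=e^{-E_k/T}$, and $\Phi$ lies at the minimum of the free energy
\begin{equation}
{\cal F}=U-\frac{2}{\pi^2}T^4y^2K_2(y),
\label{F}
\end{equation}
where $K_n$ is a modified Bessel function. Small perturbations $\chi$ and
$\delta n_k$ about this background obey
\begin{equation}
\ddot\chi+\omega_\infty^2\chi=-4\int\!\frac{d^3k}{(2\pi)^3}E'_k\,\delta n_k,
\qquad
\delta\dot n_k=-\Gamma_k\Big(\delta n_k+\frac{E_k'}{T}e^{-E_k/T}\chi\Big),
\label{lin}
\end{equation}
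where $\omega_\infty^2=U''+4\int d^3k\,(2\pi)^{-3}E_k''e^{-E_k/T}$. We introduce
the positive measure
\begin{equation}
dc=\frac4T\frac{d^3k}{(2\pi)^3}E_k'^{\,2}e^{-E_k/T}
=\frac{2}{\pi^2}(MM')^2\,y\,\frac{\sqrt{\gamma^2-1}}{\gamma}\,
e^{-y\gamma}\,d\gamma ,
\label{dc}
\end{equation}
with total weight $c$. The curvature of the free energy is
$\omega_T^2\equiv\partial_\Phi^2{\cal F}=\omega_\infty^2-c$. For a solution
proportional to $e^{\zeta t}$, eliminating $\delta n_k$ from (\ref{lin}) gives
\begin{equation}
\zeta+\frac{\omega_T^2}{\zeta}+\int\frac{dc}{\zeta+\Gamma_k}=0 .
\label{disp}
\end{equation}
A flaton oscillation is a root $\zeta=-\Upsilon/2+i\Omega$ with $\Omega>0$. Its
energy decays at the rate $\Upsilon$, so that $\Nd=\int\Upsilon\,dt$. The other
modes describe non-oscillatory relaxation of the heavy neutrino distribution,
and disappear along with these particles.

The case we need has $c$ comparable to $\omega_T^2$, so we cannot expand in $c$.
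However, {\em if $\omega_T^2>0$, every non-real root of (\ref{disp}) satisfies}
\begin{equation}
\int dc\,\frac{\Gamma_k}{\omega_\infty^2+\Gamma_k^2}\ \le\ \Upsilon\ \le\
\frac{c}{2\omega_T},
\label{bounds}
\end{equation}
{\em and for $c<4\omega_T^2$ there is exactly one root with $\Omega>0$.}

To prove this, define $q_n=\int dc\,\Gamma_k^n/|\zeta+\Gamma_k|^2$. The
imaginary part of (\ref{disp}), and then its real part, give
\begin{equation}
q_0=1-\frac{\omega_T^2}{|\zeta|^2},\qquad q_1=\Upsilon .
\label{q01}
\end{equation}
Thus $\Upsilon\ge0$, $q_0<1$ and $|\zeta|\ge\omega_T$. Since
$|\zeta+\Gamma_k|^2=|\zeta|^2-\Upsilon\Gamma_k+\Gamma_k^2$, we also have
$c=|\zeta|^2q_0-\Upsilon q_1+q_2$. With (\ref{q01}) this becomes
\begin{equation}
q_2=\Upsilon^2+\omega_\infty^2-|\zeta|^2 .
\end{equation}
The Cauchy--Schwarz inequality $q_1^2\le q_0q_2$ now has two consequences.
First, $\Upsilon^2\le q_2$, so $|\zeta|\le\omega_\infty$. Hence
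$|\zeta+\Gamma_k|^2\le\omega_\infty^2+\Gamma_k^2$, and $\Upsilon=q_1$ obeys the
lower bound. Secondly, substituting for $q_0$ and $q_2$,
\begin{equation}
\omega_T^2\Upsilon^2\le(|\zeta|^2-\omega_T^2)(\omega_\infty^2-|\zeta|^2)
\le\frac{c^2}{4},
\end{equation}
which is the upper bound. Finally, multiply $dc$ by a factor that runs from 0
to 1, holding $\omega_T$ fixed. If $c<4\omega_T^2$, every non-real root has
$\omega_T\le|\zeta|\le\omega_\infty$ and
$|{\rm Re}\,\zeta|\le c/4\omega_T<\omega_T$ throughout. The roots with
$\Omega>0$ therefore stay in a fixed compact part of the upper half-plane. By
the argument principle their number is constant, and it is one when the factor
vanishes. This completes the proof.

For $\kappa\ll1$ the exponent can be found in closed form, for any $U$ and
$M(\Phi)$. We may then set $x=1$, $(MM')^2=\kappa m_\Phi^2$ and
$\zeta=im_\Phi$ in $\Upsilon=q_1$, and $dt=y\,dy/\Hub_1$. Using
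$\int_0^\infty y^2e^{-y\gamma}dy=2/\gamma^3$ and putting $u=1/\gamma$, we find
for $T_R\gg M_1$
\begin{equation}
\Nd=\frac{4\kappa K}{\pi^2}\int_0^1\frac{u^2\sqrt{1-u^2}}{1+a^2u^2}\,du
=\frac{\kappa K}{\pi\big(1+\sqrt{1+a^2}\big)^2}.
\label{weak}
\end{equation}
The last step follows from
$\int_0^1\sqrt{1-u^2}\,(1+a^2u^2)^{-1}du=\pi/[2(1+\sqrt{1+a^2})]$. At fixed
$\kappa$ and $f$ the exponent is largest for $a=\sqrt3$, where it equals
$0.012\sqrt\kappa\,M_P/f$. This is negligible for $f\sim M_P$, in agreement with
ref.~\cite{Bod}. For the flaton, however, $M_P/f\sim10^3$.

To reach the $\Nd\gtrsim16$ that we shall need, $\kappa$ must be large, and we
must follow the displacement of the minimum. Write $R=1-x^2$ and
$\xi=yK_0/K_1$. For the model (\ref{U}), the condition $\partial_\Phi{\cal F}=0$
reads
\begin{equation}
R=\frac{4\kappa}{\pi^2}\,x^{11/3}\,\frac{K_1(y)}{y}.
\label{track}
\end{equation}
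For each $y$ this has one solution $x\in(0,1)$, and $R$ decreases with $y$. We
define
\begin{equation}
Q_n(y)=\int_1^\infty\frac{\sqrt{\gamma^2-1}}{\gamma^n}e^{-y\gamma}d\gamma
=\Ki_{n-2}(y)-\Ki_n(y),
\end{equation}
where the $\Ki_n$ are the repeated integrals of $K_0$~\cite{AS}. In (\ref{dc})
we now have $(MM')^2=\kappa m_\Phi^2x^{11/3}$. Differentiating (\ref{F}) twice
and using (\ref{track}), we obtain
\begin{equation}
w_T^2\equiv\frac{\omega_T^2}{m_\Phi^2}=1-\frac R6(1+3\xi),\qquad
w_\infty^2\equiv\frac{\omega_\infty^2}{m_\Phi^2}=w_T^2+\frac{R\,y^2Q_1}{2K_1}.
\label{freq}
\end{equation}
Equation (\ref{track}) also gives $d\ln x/d\ln y=(\xi+2)R/(2+5R/3)$. Since
$T=xM_1/y$ and $\Hub=\Hub_1x^2/y^2$,
\begin{equation}
dt=-\frac{d\ln T}{\Hub}=\frac{w_T^2}{1+5R/6}\,\frac{y\,dy}{x^2\Hub_1}.
\label{dt}
\end{equation}
We apply Jensen's inequality to the lower bound in (\ref{bounds}), with weight
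$\Gamma_k\,dc$ and $\Gamma_k=\Gamma_1x/\gamma$. This replaces $\gamma^{-2}$ in
the denominator by its mean value $Q_4/Q_2$. The result is
\begin{equation}
\Nd\ge K\int G(y)\,dy,\qquad
G=\frac{y^3R\,Q_2\,w_T^2}
{2xK_1\,(1+5R/6)\,(w_\infty^2+a^2x^2Q_4/Q_2)} .
\label{Nbound}
\end{equation}

We now choose $\kappa=100$ and $a=3/2$. The table lists the factors in
(\ref{Nbound}). They can be checked by hand from tabulated functions~\cite{AS},
using $\Ki_{-1}=K_1$, $\Ki_0=K_0$ and
$n\Ki_{n+1}=(n-1)\Ki_{n-1}+y(\Ki_{n-2}-\Ki_n)$.

\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c}
$y$&$\Ki_1$&$x$&$R$&$w_T^2$&$w_\infty^2$&$y^2Q_2/K_1$&$Q_4/Q_2$&$G$\\ \hline
1&0.32829&0.399&0.841&0.566&0.757&0.245&0.414&0.095\\
2&0.097121&0.649&0.579&0.432&0.786&0.812&0.530&0.164\\
3&0.030848&0.843&0.290&0.576&0.878&1.527&0.603&0.198\\
4&0.010147&0.947&0.104&0.798&0.953&2.32&0.654&0.164\\
5&0.0034089&0.984&0.031&0.924&0.985&3.17&0.692&0.090\\
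6&0.0011618&0.996&0.0089&0.974&0.996&4.05&0.72&0.040\\
7&0.00040005&0.999&0.0026&0.991&0.999&4.95&0.75&0.017
\end{tabular}
\end{center}

It is essential that $w_T^2$ stay positive. Otherwise the minimum would jump and
start new oscillations. Since $\xi<y$, it suffices to check that $R(1+3y)<6$.
For $y\le1$ this follows from $R<1$. On $[1,2]$ and $[2,3]$ it follows from
$7R(1)<5.9$ and $10R(2)<5.8$. For $y\ge3$, eq.~(\ref{track}) gives
$R(1+3y)<(400/\pi^2)(10/3)K_1(3)<5.5$. Hence $T$ decreases monotonically with
$y$, and there is a single minimum at each temperature, which moves smoothly to
$\Phi_0$. The tabulated values also have $c<\omega_T^2$, well inside the range
in which the oscillating root exists.

We start the radiation era at $y=1$, which corresponds to $T_R=0.4M_1$, and we
discard any damping before this time or after $y=7$. The integral of $G$ over
this interval is $0.72$ by Simpson's rule and $0.71$ by the trapezoidal rule.
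Taking the smaller value, with $K=21.9\,(10^{16}\GeV/V)$ from (\ref{params}), we
arrive at our main result:
\begin{equation}
\Nd\gtrsim15.5\,\Big(\frac{10^{16}\GeV}{V}\Big).
\label{main}
\end{equation}
At fixed $\kappa$ and $a$ this does not depend on the scale of supersymmetry
breaking. Nor does the required value of $\tilde m_1$, which is
\begin{equation}
\tilde m_1=\frac{4\pi v^2a}{f\sqrt\kappa}
=0.017\eV\,\Big(\frac{10^{16}\GeV}{V}\Big).
\end{equation}
For $V$ near the unification scale it lies between the solar and atmospheric
mass scales.

The same decays generate the lepton asymmetry. For $M_1\ll M_*$, the
supersymmetric one-loop formula~\cite{CRV} applied to (\ref{texture}) gives
\begin{equation}
|\epsilon|=\frac{3M_1}{8\pi v^2}\,
\frac{|{\rm Im}(m_D^*m_\nu m_D^\dagger)_{11}|}{(m_Dm_D^\dagger)_{11}}
=\frac{3M_1(m_3-m_2)}{8\pi v^2},
\label{eps}
\end{equation}
up to relative corrections of order $M_1^2/M_*^2$ and $d_u^2/d^2$. The sign in
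(\ref{choice}) is chosen to give an excess of baryons. For $K\gg1$ and $x=1$,
the standard one-flavour Boltzmann equation~\cite{BDP} has a source
proportional to $\frac12y^2K_1$ and a washout rate $\frac14Ky^3K_1$ per unit
$y$. Its solution is
\begin{equation}
\frac{n_B}{s}=\frac8{23}\,\frac{90}{\pi^4g_*}\,\frac{|\epsilon|\,\eta}{\Delta},
\qquad \eta=\frac2K\int\frac{dP}{y},\qquad
P(y)=\exp\Big[-\frac K4\int_y^\infty z^3K_1(z)\,dz\Big].
\label{YB}
\end{equation}
For $K\simeq29$, the value used below, the survival factor $P$ is $0.002$,
$0.04$, $0.45$ and $0.84$ at $y=5,6,8$ and $10$. The surviving asymmetry is
thus made near $y=8$, and $\eta\simeq2/(8K)\simeq0.0085$. The table shows that
$M$ is within 1\% of its vacuum value by then, which justifies setting $x=1$ in
(\ref{YB}).

We can now put in numbers. We take
\begin{equation}
V=7.5\times10^{15}\GeV,\qquad m_\Phi=10^5\GeV ,
\end{equation}
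which corresponds to a soft mass $m\simeq29$~TeV. Then
\begin{equation}
M_1=5\times10^{10}\GeV,\quad T_R=2\times10^{10}\GeV,\quad
\tilde m_1=0.023\eV,\quad K=29.2 .
\end{equation}
The scale of the new operator is $\Lambda\simeq8\times10^{16}$~GeV, close to the
singlet mass $\mu\simeq10^{17}$~GeV of ref.~\cite{ENO}. We use
$m_2=0.0086$~eV and $m_3=0.050$~eV, and representative high-scale quark masses
$(d_u,d_c,d_t)=(6\times10^{-4},\,0.3,\,100)$~GeV. This gives $d=1.07$~GeV and,
from (\ref{choice}),
\begin{equation}
d'=(-0.165\pm0.30\,i)\GeV,\qquad M_*=1.45\times10^{12}\GeV .
\end{equation}
The singular values of $m_D$ equal $d_u$, $d_c$ and $d_t$ to better than 1\%.
The heavier neutrinos, with $M_*\simeq29M_1$, are absent from the plasma after
reheating.

For $\chi_0=V$ and the least favourable decay temperature, $T_d=5$~MeV,
eq.~(\ref{Delta}) gives $\Delta_0=6\times10^6$. Equation (\ref{main}) gives
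$\Nd\gtrsim20.7$, or $e^{-\Nd}\lesssim10^{-9}$. With
$|\epsilon|=8.2\times10^{-6}$ from (\ref{eps}), we find
\begin{equation}
\Delta-1\lesssim10^{-2},\qquad
\frac{n_B}{s}\simeq1.2\times10^{-5}\,|\epsilon|\simeq1\times10^{-10}.
\label{final}
\end{equation}
The friction itself makes almost no entropy, because the oscillations carry only
about $10^{-6}$ of the energy when they are damped. The coefficient of
$|\epsilon|$ in (\ref{final}) should be compared with about $10^{-7}$ in
ref.~\cite{ENO} and a few times $10^{-8}$ in ref.~\cite{lambda6}. The asymmetry
exceeds the undamped ceiling (\ref{ceiling}) by a factor of 20 for
$T_d=0.15$~GeV, and by a factor of 600 for $T_d=5$~MeV. If instead
$V=10^{16}$~GeV, with the same $M_1$, $\kappa$ and $a$, the dilution at
$T_d=5$~MeV falls from $10^7$ to about 3.

Lepton flavour~\cite{flav}, spectator processes and the running of the light
masses change (\ref{YB}) by factors of order one. These can be absorbed in $M_1$
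without affecting $\Nd$. At fixed $\kappa$, $a$ and $V$, the asymmetry grows as
$M_1$ and $m_\Phi$ as $M_1^2$, while $K$ and $\Nd$ are unchanged.

It remains to check that the approximations are consistent. Unlike
(\ref{bounds}), the following checks are estimates.

(i) {\em The symmetry can stay broken.} Suppose that the flaton has a negative
Hubble-induced mass squared~\cite{DRT}, so that $m^2\to m^2+\Hub^2$ in the
quadratic term. Reheating occurs at $\Hub_R\simeq m/35$, and before this
$T^4\simeq T_R^4\Hub/\Hub_R$. Put $r=\Phi/\Phi_0$ and $b=\Hub/m$. Using
$K_1<1/y$, the minimum obeys $r^{12}+38\sqrt b\,r^{10}\gtrsim1+b^2$, which
implies $r\gtrsim0.7$ for all $b$. The gauge bosons and colour triplets
therefore remain far heavier than $T$.

(ii) {\em The oscillations are small.} By $T_R$ their amplitude has redshifted
to about $\chi_0\Hub_R/m_\Phi\simeq0.025f$. They modulate $M$ by a few per cent
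at most, so the linearization (\ref{lin}) applies.

(iii) {\em The evolution is adiabatic.} From (\ref{dt}),
$m_\Phi\,dt/dy\simeq41,\,27,\,38$ and $\Gamma_1x\,dt/dy\simeq24,\,26,\,48$ at
$y=1,2,3$, and both grow thereafter. The next adiabatic order changes $\Nd$ by a
term of order one, compared with the margin $\Nd-\ln\Delta_0\gtrsim5$. The
smooth motion of the minimum excites no free oscillation at any finite order.
We can estimate the exponentially small remainder from the nearest complex zero
of $w_T^2$. A parabola through the first three tabulated values puts this zero
at $y\simeq2\pm1.8i$, where $\omega_T|{\rm Im}\,t|\sim20$. The amplitude so
generated is of order $e^{-20}f$, whereas only amplitudes above about
$10^{-5}f$ would affect $\Delta$.

(iv) {\em The plasma makes few new flatons.} The noise that accompanies the
friction drives a flaton mode of energy $E$ towards the occupation number $T/E$,
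at a rate that falls as $E^{-2}$ for $E\gg\Gamma_1$. This gives
$n_\Phi\sim\Nd\,Tm_\Phi^2\ln(T/m_\Phi)/2\pi^2$, or
$m_\Phi n_\Phi/s\sim10^{-6}$~GeV, which is far below $T_d$.

We have also neglected quantum statistics, thermal corrections to $\Gamma_k$ and
two-loop thermal forces on the flaton. The first two matter mainly for
$y\lesssim2$, whereas about four fifths of the integral in (\ref{Nbound}) comes
from $y>2$. Moreover, $\Gamma_k/(\omega_\infty^2+\Gamma_k^2)$ is near its
maximum there, and so is insensitive to the precise width.

The result has three limitations. First, it requires $M_1$ to be a few times
$(fm_\Phi)^{1/2}$, and it uses the last operator in (\ref{W}). With the
quadratic operators alone the friction is still present, but $f$ is three times
larger, and we do not claim that the dilution is removed. Secondly, like
refs.~\cite{ENO,EGNNO}, we have followed only the real flaton. The phase of
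$H\bar H$ does not change $|M|$ in (\ref{W}) and is not damped by this
mechanism, so it must start at its minimum. Thirdly, removing the entropy also
removes the dilution of gravitinos. As usual for thermal leptogenesis at
$T_R\sim10^{10}$~GeV, their decays would overproduce a stable TeV-scale lightest
superpartner~\cite{lambda6}. That particle must therefore be unstable or much
lighter, and we do not account for the dark matter.

We conclude that a large entropy release is not an unavoidable price for
breaking flipped $SU(5)$ along a flat direction. One heavy neutrino can damp the
flaton at $T\simeq M/3$ and generate the observed baryon asymmetry at
$T\simeq M/8$, without resonant enhancement or strong $SU(5)$ dynamics. Since
$\Nd\propto1/V$, the mechanism favours $V\lesssim10^{16}$~GeV, and proton decay
provides a test. In (\ref{texture}) the lepton partner of $u^c$ is the lightest
neutrino, which has $|U_{e1}|^2\simeq0.68$. Ref.~\cite{pdecay} gives
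$\tau(p\to e^+\pi^0)\simeq7.9\times10^{35}\,|U_{e1}|^{-2}(M_X/10^{16}\GeV)^4$
years in this case, for $\alpha_5=0.0378$. With $M_X=g_5V$, our example has a
lifetime of about $8\times10^{34}$ years, roughly three times the
Super-Kamiokande limit~\cite{SK}.

\end{document}
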